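\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amscd}
\usepackage[a4paper,text={140mm,240mm},centering]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\HN}{\mathrm{HN}}
\newcommand{\Hoch}{\mathrm{Hoch}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\cha}{\mathrm{ch}^{\mathrm{abs}}}
\newcommand{\chc}{\mathrm{ch}^{\mathrm{CH}}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\hC}{\widehat{C}}
\newcommand{\bC}{\overline{C}}
\DeclareMathOperator{\Spec}{Spec}
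\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator*{\holim}{holim}

\begin{document}

\title[Formal deformation of cycle classes]{A short proof of the
Bloch--Esnault--Kerz deformation theorem in characteristic zero}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Bloch, Esnault and Kerz on formal
deformation of cycle classes over an arbitrary field of characteristic zero.
A class is lifted to all orders in one step, by letting a K\"unneth projector
act on a \v Cech--de Rham complex. The projector need not be idempotent modulo
rational equivalence.
\end{abstract}

\maketitle

\section{Introduction}

\noindent
Consider a smooth projective variety $Z$ of dimension $d$ over a field $K$ of
characteristic $0$. For every integer $m$, the standard conjecture of K\"unneth
type predicts the following.

\medskip

${\bf (K)}^m_Z$: \quad Some $\pi^m\in \CH^d(Z\times_K Z)_\Q$ acts as the identity
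on $H^m_\dR(Z/K)$ and as zero on $H^j_\dR(Z/K)$ for $j\ne m$.

\begin{rmk}
The Chow--K\"unneth property ${\bf (CK)}^m_Z$ of \cite{BEK} requires in addition
that $\pi^m\circ\pi^m=\pi^m$ in the Chow group. We shall not need this.
\end{rmk}

Throughout, $k$ is a field of characteristic $0$, and $S$ and $S_n$ are the
spectra of $R=k[[t]]$ and $R_n=R/(t^n)$. We fix a smooth projective scheme $X/S$,
with generic fiber $X_\eta$, and put $X_n=X\times_S S_n$. As connected components
can be treated separately, we take $X/S$ to be of pure relative dimension $d$.
The module $H^*_\dR(X/S)$ carries the Hodge filtration $F$ and the Gauss--Manin
derivative $\nabla$ with respect to $t$. By \cite[Prop.~8.9]{Ka}, restriction to
the closed fiber is an isomorphism
\[
\Phi: H^*_\dR(X/S)^\nabla \xrightarrow{\sim} H^*_\dR(X_1/k),
\]
where the source is the kernel of $\nabla$. Write
$\ch:K_0(X_1)_\Q\to H^*_\dR(X_1/k)$ for the Chern character.

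\begin{thm}\label{main}
Suppose that ${\bf (K)}^m_{X_\eta}$ holds for every even $m$, and let
$\xi_1\in K_0(X_1)_\Q$. The following two conditions are equivalent.
\begin{itemize}
\item[(i)] The horizontal class $\Phi^{-1}(\ch(\xi_1))$ lies in
$\bigoplus_i F^iH^{2i}_\dR(X/S)$.
\item[(ii)] Some $\hat\xi\in(\varprojlim_n K_0(X_n))\otimes\Q$ satisfies
$\ch(\hat\xi|_{X_1})=\ch(\xi_1)$ in $H^*_\dR(X_1/k)$.
\end{itemize}
\end{thm}

With ${\bf (CK)}$ in place of ${\bf (K)}$, this is the main theorem of Bloch,
Esnault and Kerz \cite[Thm.~1.2]{BEK}, the formal part of Grothendieck's
variational Hodge conjecture. They lift from $X_{n-1}$ to $X_n$ in the cohomology
of Milnor $K$-sheaves and correct each lift by a projector. For this they prove
that these sheaves are Cohen--Macaulay, glue the transfers of Rost and of
Grothendieck to get a ring of correspondences on $X_n$, and lift idempotents to
that ring. They return to $K_0$ through a motivic pro-complex.

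None of these steps occurs below. In Section~\ref{sec.K} we deduce from
Goodwillie's theorem that a class lifts to all orders if its Chern character
lifts to the Hodge filtration of the completed absolute de Rham complex. In
Section~\ref{sec.tr} the correspondence $\pi^{2i}$ is made to act on that complex
by the formula \eqref{eq.T}. In Section~\ref{sec.def} we see that the whole
obstruction in codimension $i$ lies in one group, which has a filtration with $i$
steps. The first step is controlled by condition (i), and the others involve only
$H^m_\dR(X/S)$ with $m<2i$. So a fixed power of $\pi^{2i}$, applied on $X_1$,
removes the obstruction to all orders. This is why we need neither idempotents
nor cycles on non-reduced schemes.

The results we quote are Goodwillie's theorem, the classical
Hochschild--Kostant--Rosenberg (HKR) theorem, degeneration of the Hodge to de Rham
spectral sequence, and the basic properties of Chern classes, of cycle classes on
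smooth varieties and of the trace of Serre duality. No result of \cite{BEK} is
used.

\begin{rmk}
Two ideas are borrowed. The first is that a power of a K\"unneth projector kills
the contribution of differential forms coming from the base. It is due to Bloch,
Esnault and Kerz, who apply it to the Hodge cohomology of $X_1$
\cite[Prop.~4.5]{BEK}. The second is to pass directly from $K$-theory to de Rham
cohomology through negative cyclic homology. Morrow \cite{Mo} did this for $k$
algebraic over $\Q$, where no projectors are needed; see also \cite{Pr}, and
\cite{BLMP} for a semistable version over such fields. Section~\ref{sec.K} is a
variant of his argument. It replaces his use of finite dimensionality, which is
not available for general $k$, by a homotopy limit, as in the $p$-adic theory
\cite{BEKp}, \cite{Be}, \cite{AMMN}. It also replaces the pro-HKR theorem
\cite{CHW}, \cite{Mo} by a grading argument. Our contribution is to combine the
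two ideas on the completed complex.
\end{rmk}

\section{$K$-theory and absolute differential forms}\label{sec.K}

\noindent
Differential forms and Hochschild complexes are taken over $\Q$ unless another
base is indicated. Put $\Lambda=\Omega^\bullet_R$ and
$\Lambda_n=\Omega^\bullet_{R_n}$.

Embed $X$ in a projective space over $S$ and choose $d+1$ hyperplanes with no
common point on $X_1$, hence none on $X$. Their complements give an affine
covering $U_0,\dots,U_d$ of $X$. Let $C$, $C_n$ and $\bC$ be the total ordered
\v Cech complexes of $\Omega^\bullet_X$, $\Omega^\bullet_{X_n}$ and
$\Omega^\bullet_{X/S}$ for this covering, with differential $D$. The cup product
makes $C$ a differential graded $\Lambda$-algebra, and
\[
C_n=C\otimes_\Lambda\Lambda_n,\qquad \bC=C\otimes_\Lambda R .
\]
Set $\hC=\varprojlim_n C_n$. In each of these complexes $F^i$ denotes the
subcomplex of cochains of form degree $\ge i$. Thus
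$H^*(F^iC_n)=H^*(X_n,\Omega^{\ge i}_{X_n})$.

For a commutative $\Q$-algebra $A$ let $\Hoch(A)$ be its Hochschild mixed
complex. The formula
$e(a_0\otimes\dots\otimes a_m)=\frac1{m!}a_0\,da_1\wedge\dots\wedge da_m$ defines
a map of mixed complexes
\[
e:\Hoch(A)\to(\Omega^*_A,0,d).
\]
The HKR theorem says that $e$ is a quasi-isomorphism if $A$ is smooth over $\Q$
\cite[9.4.7, 9.8.12]{We}. By passage to filtered colimits the same holds if $A$
is smooth over $k$.

\begin{lem}\label{lem.weights}
Let $\Spec B\subset X$ be an affine open subscheme and $B_n=B/t^nB$.
\begin{itemize}
\item[(i)] The map
$e:\varprojlim_n\Hoch(B_n)\to\varprojlim_n(\Omega^*_{B_n},0,d)$ is a
quasi-isomorphism.
\item[(ii)] The map $\varprojlim_n\Omega^\bullet_{B_n}\to\Omega^\bullet_{B_1}$ is
a surjective quasi-isomorphism of de Rham complexes. Hence so is $\hC\to C_1$.
\end{itemize}
\end{lem}

\begin{proof}
Put $A=B_1$. Since $A$ is smooth over $k$ and $B$ is flat over $R$, there are
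isomorphisms $B_n\cong A[t]/(t^n)$ compatible in $n$. In degree $m$ the two
limits in (i) are therefore
\[
A^{\otimes(m+1)}[[t_0,\dots,t_m]]\qquad\text{and}\qquad
\Omega^m_A[[t]]\oplus dt\wedge\Omega^{m-1}_A[[t]].
\]
Give $A$ weight $0$ and give $t$ and $dt$ weight $1$. The two limits are then the
products of the weight components of $\Hoch(A[t])$ and of $\Omega^*_{A[t]}$. As
$e$ preserves weights, (i) follows from the HKR theorem for $A[t]$. The weight $w$
component of the de Rham complex $\Omega^\bullet_{A[t]}$ is $\Omega^\bullet_A$
for $w=0$. For $w>0$ it is a shifted cone of multiplication by $w$ on
$\Omega^\bullet_A$, so it is acyclic. This gives (ii).
\end{proof}

Let $Y$ be a separated noetherian $\Q$-scheme of finite dimension. We write
$K(Y)$ for its non-connective $K$-theory spectrum and $\HN(Y)$ for its negative
cyclic complex. The latter is computed by the \v Cech complex of any finite
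affine covering. We use Goodwillie's theorem \cite{Go} in the following form; see
\cite{CW} for $\Q$-algebras, and \cite{TT}, \cite[Sec.~4]{CHSW} for the passage
to schemes by Zariski descent.

\begin{thm}[Goodwillie]\label{thm.good}
There is a natural map of spectra $K(Y)\to\HN(Y)$ such that every closed immersion
defined by a nilpotent ideal induces an equivalence on its homotopy fiber.
\end{thm}

The negative cyclic complex of $(\Omega^*_A,0,d)$ is
$\prod_{i\in\Z}\Omega^{\ge i}_A[2i]$. Composing with $e$ we obtain natural
homomorphisms
\[
\theta_i:K_0(Y)\to H^{2i}(Y,\Omega^{\ge i}_Y).
\]
These cohomology groups satisfy the projective bundle formula. So Grothendieck's
construction, with $c_1=d\log$, also gives a Chern character
$\cha_i(E)\in H^{2i}(Y,\Omega^{\ge i}_Y)$ for vector bundles $E$. It lifts the
Chern character in relative de Rham cohomology. As in \cite{AMMN}, a comparison
up to scalars will be enough.

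\begin{lem}\label{lem.scalar}
For $i\ge0$ there is $q_i\in\Q$ with $\theta_i=q_i\,\cha_i$ on $K_0(X_1)$.
\end{lem}

\begin{proof}
The class $\cha_i(\sO(1))$ spans $H^{2i}(\PP^N_\Q,\Omega^{\ge i})$ and is
non-zero for $N\ge i$. Restriction to linear subspaces shows that one constant
$q_i$ works for $\sO(1)$ on all $\PP^N_\Q$. By naturality it works for all
globally generated line bundles. Given any line bundle $M$ on a projective
$k$-scheme, choose a line bundle $M'$ such that $M'$ and $M\otimes M'$ are
globally generated. The relation $[M](1-[M'])^N=0$ for $N\gg0$ expresses $[M]$ as
an integral combination of globally generated line bundles. So the identity holds
for $M$, and we conclude by the splitting principle.
\end{proof}

\begin{prop}\label{prop.lift}
Let $\xi\in K_0(X_1)_\Q$. If $\cha_i(\xi)\in H^{2i}(F^iC_1)$ lifts to
$H^{2i}(F^i\hC)$ for every $i\ge 0$, then $\xi$ lifts to
$(\varprojlim_nK_0(X_n))\otimes\Q$.
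\end{prop}

\begin{proof}
After multiplying by a positive integer we may assume that $\xi\in K_0(X_1)$.
Apply Theorem~\ref{thm.good} to $X_1\subset X_n$ and take the homotopy limit over
$n$. The \v Cech complexes computing $\HN(X_n)$ have surjective transition maps,
so their homotopy limit is their limit. Formation of the negative cyclic complex
commutes with limits and preserves quasi-isomorphisms of mixed complexes. Hence
Lemma~\ref{lem.weights}(i) and the HKR theorem for $X_1$ yield a homotopy
cartesian square
\[
\begin{CD}
\holim_n K(X_n) @>>> K(X_1)\\
@VVV @VVV\\
\prod_i F^i\hC[2i] @>>> \prod_i F^iC_1[2i].
\end{CD}
\]
By Lemma~\ref{lem.scalar} the image of $\xi$ in $\pi_0$ of the lower right corner
lifts to the lower left corner. So $\xi$ lifts to $\pi_0\holim_nK(X_n)$, and this
group maps to $\varprojlim_nK_0(X_n)$.
\end{proof}

\section{Trace map and correspondences}\label{sec.tr}

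\noindent
We keep the notation of Section~\ref{sec.K} and abbreviate
$H^m=H^m_\dR(X/S)=H^m(\bC)$. By \cite[Thm.~5.5]{De} the Hodge cohomology modules
of $X/S$ are free of finite rank and the Hodge to de Rham spectral sequence
degenerates. Thus $\bC/F^j$ is a bounded complex of flat $R$-modules whose
cohomology modules $H^m/F^j$ are free of finite rank. It follows that
\begin{equation}\label{eq.uc}
H^m\bigl((\bC/F^j)\otimes_RN\bigr)=(H^m/F^j)\otimes_RN
\end{equation}
for every $R$-module $N$. For $j>d$ this gives $H^m_\dR(X_n/S_n)=H^m/t^nH^m$.

Let $L^s$ be the ideal of $C$, or of $C_n$, generated by $\Lambda^s$. Since $X/S$
is smooth, there are isomorphisms of complexes
\begin{equation}\label{eq.gr}
\gr^s_LC=\bC\otimes_R\Lambda^s[-s],\qquad
\gr^s_LC_n=\bC\otimes_R\Lambda^s_n[-s].
\end{equation}

We first write integration along the fibers on the level of cochains. Let
$\tr:\bC^{2d}\to H^{2d}=H^d(X,\Omega^d_{X/S})\to R$ be the trace of Serre
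duality, normalized so that a rational point of a fiber has trace $1$. Because
$\bC$ vanishes above degree $2d$, we have $C^{2d+s}=L^sC^{2d+s}$ for $s\ge0$.
Define $\tau:C\to\Lambda[-2d]$ to be zero in degrees $<2d$ and to be
\[
C^{2d+s}\longrightarrow\gr^s_LC^{2d+s}=\bC^{2d}\otimes_R\Lambda^s
\xrightarrow{\ \tr\otimes1\ }\Lambda^s
\]
in degree $2d+s$. This map is $\Lambda$-linear and lowers the form degree by $d$.

\begin{lem}\label{lem.tau}
The map $\tau$ is a morphism of complexes.
\end{lem}

\begin{proof}
The map $\tau D-d\tau$ is right $\Lambda$-linear, and $C$ is generated over
$\Lambda$ in degrees $\le2d$. In degrees $<2d$ the map vanishes because $\tr$
kills coboundaries. In degree $2d$ its vanishing means that $\tr$ is horizontal
for the absolute Gauss--Manin connection $H^{2d}\to H^{2d}\otimes_R\Lambda^1$,
which by definition is the connecting map of the filtration $L$ \cite{KO}. To
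check this we may make a finite extension of $k$ and pass to a component of $X$,
and so assume that the fibers are geometrically connected. Then $H^{2d}$ is
generated by $c_1(\sO(1))^d$. This class is horizontal since it lifts to
$H^{2d}(C)$, and its trace is an integer.
\end{proof}

Let $V$ be an $S$-scheme and $p:X\times_SV\to V$ the projection. For $R$-algebras
$B$ and $B'$ one has
$\Omega^\bullet_{B\otimes_RB'}=\Omega^\bullet_B\otimes_\Lambda\Omega^\bullet_{B'}$.
So $Rp_*\Omega^\bullet_{X\times_SV}$, with its filtration by form degree, is
represented by $C\otimes_\Lambda\Omega^\bullet_V$, and $\tau\otimes1$ defines maps
\[
p_*:H^{m+2d}_{p^{-1}(W)}(X\times_SV,\Omega^{\ge i+d})\to
H^m_W(V,\Omega^{\ge i})
\]
for closed $W\subset V$. They commute with base change in $V$. They satisfy the
projection formula because $\tau\otimes1$ is $\Omega^\bullet_V$-linear.

Now let $V$ be smooth and quasi-projective over $k=R_1$, so that
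$X\times_SV=X_1\times_kV$. The Chern character
$\chc:K_0(V)_\Q\to\CH^*(V)_\Q$ is an isomorphism \cite[Ex.~15.2.16]{Fu}. A cycle
$Z$ of codimension $i$ on $V$ has a fundamental class
$\cl(Z)\in H^{2i}_{|Z|}(V,\Omega^{\ge i}_V)$ with the following classical
properties, see \cite{EZ}.
\begin{itemize}
\item[(a)] It is additive, commutes with smooth pullback, and takes transversal
intersections of smooth subvarieties to cup products.
\item[(b)] After forgetting supports it gives a ring homomorphism from
$\CH^*(V)_\Q$ to $\bigoplus_iH^{2i}(V,\Omega^{\ge i}_V)$, natural in $V$, such
that $\cl\circ\chc_i=\cha_i$.
\end{itemize}
These facts are usually stated for forms relative to the ground field. We apply
them over $\Q$, to smooth models of $V$ over finitely generated subalgebras of
$k$, and pass to the limit. (Over $\Q$, property (b) can be checked on a smooth
projective compactification, where $H^{2i}(\Omega^{\ge i})$ embeds in de Rham
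cohomology.) Compatibility with pushforward is classical too, but we verify it for
the map $p_*$ just defined.

\begin{lem}\label{lem.push}
For a cycle $Z$ of codimension $d+i$ on $X_1\times_kV$, with $i\ge 0$, one has
$p_*\cl(Z)=\cl(p_*Z)$ in $H^{2i}(V,\Omega^{\ge i}_V)$.
\end{lem}

\begin{proof}
We may take $Z$ integral. Its image $W$ has codimension $\ge i$, and we prove the
identity with supports in $W$. The sheaves $\Omega^r_V$ are locally free, possibly
of infinite rank, so their cohomology with supports in a closed subset vanishes
in degrees below its codimension. Hence $H^{2i}_W(V,\Omega^{\ge i})$ embeds in
$H^i_W(V,\Omega^i)$. If $\codim W>i$ this group is zero and we are done. Otherwise
it embeds in the local cohomology of $\Omega^i_V$ at the generic point $w$ of $W$.
By faithful flatness we may then replace $V$ by an \'etale neighborhood of $w$.

The extension $k(Z)/k(W)$ is finite and separable, and $p$ is smooth. So we can
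choose the neighborhood such that $W$ is smooth and $Z$ becomes a disjoint union
of subvarieties $\sigma(W)$, for sections $\sigma$ of $p$ over $V$. Now
$\sigma(W)$ is the transversal intersection of $\sigma(V)$ and $p^{-1}(W)$. By (a)
and the projection formula,
\[
p_*\cl(\sigma(W))=f\cdot\cl(W),\qquad
f=p_*\cl(\sigma(V))\in H^0(V,\Omega^\bullet_V)\subset H^0(V,\sO_V).
\]
The value of $f$ at a closed point $v$ is the trace of the class of the rational
point $\sigma(v)$ of the fiber. Thus $f=1$.
\end{proof}

A $\Lambda$-linear endomorphism of the complex $C$ induces endomorphisms of $C_n$,
$\hC$ and $\bC$, which we denote by the same letter.

\begin{prop}\label{prop.T}
Let $i\ge0$ and assume ${\bf (K)}^{2i}_{X_\eta}$. There is a $\Lambda$-linear
endomorphism $T$ of the complex $C$, preserving $F$, such that
\begin{itemize}
\item[(i)] $T$ is the identity on $H^{2i}$ and zero on $H^m$ for $m\ne2i$,
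\item[(ii)] $T$ preserves the image of $\cl:\CH^i(X_1)_\Q\to H^{2i}(F^iC_1)$.
\end{itemize}
\end{prop}

\begin{proof}
As $X\times_SX$ is regular, every $K_0$-class on its generic fiber extends. Choose
$\gamma\in K_0(X\times_SX)_\Q$ with $\chc_d(\gamma_\eta)=\pi^{2i}$. The filtered
differential graded algebra $C\otimes_\Lambda C$ is the iterated \v Cech complex
of $\Omega^\bullet_{X\times_SX}$ for the coverings of the two factors. So
$\cha_d(\gamma)$ is represented by a cocycle $P\in F^d(C\otimes_\Lambda C)$ of
degree $2d$. Put
\begin{equation}\label{eq.T}
T(a)=(\tau\otimes1)\bigl((a\otimes1)\cdot P\bigr).
\end{equation}
This map is $\Lambda$-linear and preserves $F$, and it commutes with $D$ by
Lemma~\ref{lem.tau}. On cohomology it is
$a\mapsto p_{2*}(p_1^*a\cup\cha_d(\gamma))$. In particular it induces the action
of $\pi^{2i}$ on $H^m[1/t]$, the de Rham cohomology of $X_\eta$. Since $H^m$ is
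free, (i) follows.

Let $\pi_1=\chc_d(\gamma|_{X_1\times_kX_1})$. For $z\in\CH^i(X_1)_\Q$, property
(b) and Lemma~\ref{lem.push} give
\[
T\,\cl(z)=p_{2*}\cl(p_1^*z\cdot\pi_1)=\cl\bigl(p_{2*}(p_1^*z\cdot\pi_1)\bigr),
\]
which proves (ii).
\end{proof}

\section{Deformation of cycle classes}\label{sec.def}

\noindent
We continue with the notation of Section~\ref{sec.tr}. For $\alpha$ in
$H^m(C_1)$ or $H^m(F^iC_1)$ we write $\bar\alpha$ for its image in
$H^m_\dR(X_1/k)$. The following description of $\Phi^{-1}$ is well known, compare
\cite[Sec.~3]{Mo}.

\begin{lem}\label{lem.flat}
For $(\beta_n)\in\varprojlim_nH^m(C_n)$, the image $\beta$ of $(\beta_n)$ in
$\varprojlim_nH^m_\dR(X_n/S_n)=H^m$ equals $\Phi^{-1}(\bar\beta_1)$.
\end{lem}

\begin{proof}
The reduction of $\beta$ modulo $t^n$ comes from $H^m_\dR(X_n/k)$. So it is killed
by the connecting map to $H^m\otimes_R\Omega^1_{R_n/k}=(H^m/t^{n-1}H^m)\,dt$,
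which is the reduction of $\nabla$. As $n$ is arbitrary, $\nabla\beta=0$. Clearly
$\beta$ restricts to $\bar\beta_1$.
\end{proof}

The next proposition is the main step.

\begin{prop}\label{prop.key}
Let $i$ and $T$ be as in Proposition~\ref{prop.T}, and let
$\alpha\in H^{2i}(F^iC_1)$ satisfy $\Phi^{-1}(\bar\alpha)\in F^iH^{2i}$. Then
$T^i\alpha$ lifts to $H^{2i}(F^i\hC)$.
\end{prop}

\begin{proof}
The obstruction will lie in $H^{2i}(Q)$, where
\[
Q_n=\ker[C_n/F^i\to C_1/F^i],\qquad
Q=\varprojlim_nQ_n=\ker[\hC/F^i\to C_1/F^i].
\]
Give $Q_n$ the filtration induced by $L$ and put $L^sQ=\varprojlim_nL^sQ_n$. Then
$L^0Q=Q$, and $L^iQ=0$ because $L^i\subset F^i$. Let
$J^s_n=\ker[\Lambda^s_n\to\Lambda^s_1]$. As $L^sC_n\to L^sC_1$ is onto for all
$s$, \eqref{eq.gr} gives
\[
\gr^s_LQ_n=(\bC/F^{i-s})\otimes_RJ^s_n[-s].
\]
The maps $J^s_{n+1}\to J^s_n$ are onto. So these complexes have surjective
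transition maps, and by \eqref{eq.uc} so do their cohomology groups. Hence no
$\varprojlim^1$ terms occur, and
\begin{equation}\label{eq.key}
H^{2i}(\gr^s_LQ)=\varprojlim_n\,(H^{2i-s}/F^{i-s})\otimes_RJ^s_n .
\end{equation}
For $s=0$ this is the submodule $t\cdot(H^{2i}/F^i)$ of $H^{2i}/F^i$. Therefore
the natural sequence
\begin{equation}\label{eq.exact}
H^{2i}(L^1Q)\longrightarrow H^{2i}(Q)\longrightarrow H^{2i}/F^i
\end{equation}
is exact. Being $\Lambda$-linear, $T$ preserves $L$ and acts on \eqref{eq.key}
through its action on $H^{2i-s}$, which is zero for $s\ge1$. So for $s\ge1$ it
maps $H^{2i}(L^sQ)$ into the image of $H^{2i}(L^{s+1}Q)$. It follows that $T^i$
kills $H^{2i}(L^1Q)$.

Represent $\alpha$ by a cocycle $a\in F^iC_1$. By Lemma~\ref{lem.weights}(ii) it
lifts to a cocycle $\hat a\in\hC$. Modulo $F^i$ this cocycle lies in $Q$, and so
it defines a class $o\in H^{2i}(Q)$. By Lemma~\ref{lem.flat} the image of $o$ in
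$H^{2i}/F^i$ is the class of $\Phi^{-1}(\bar\alpha)$, which is zero. From
\eqref{eq.exact} we get $T^io=0$. Thus there is a cochain $b\in\hC$, of form
degree $<i$ and with image zero in $C_1$, such that $T^i\hat a-Db\in F^i\hC$. This
is a cocycle lifting $T^ia$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Assume (ii). The classes $\cha_i(\hat\xi|_{X_n})\in H^{2i}(F^iC_n)$ are compatible
in $n$. By Lemma~\ref{lem.flat} they define the element
$\Phi^{-1}(\ch_i(\xi_1))$ of $H^{2i}$. Its image in the free module $H^{2i}/F^i$
vanishes modulo every $t^n$, so (i) holds.

Assume (i). For $0\le i\le d$ let $T_i$ be the endomorphism given by
Proposition~\ref{prop.T}. By part (ii) of that proposition there is
$z_i\in\CH^i(X_1)_\Q$ with
\[
\cl(z_i)=(T_i)^i\,\cha_i(\xi_1).
\]
Define $\xi\in K_0(X_1)_\Q$ by $\chc(\xi)=\sum_iz_i$. As $T_i$ is the identity on
$H^{2i}_\dR(X_1/k)=H^{2i}/tH^{2i}$, we have $\ch(\xi)=\ch(\xi_1)$. For $i\le d$
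the class $\cha_i(\xi)=\cl(z_i)$ lifts to $H^{2i}(F^i\hC)$ by
Proposition~\ref{prop.key}, and for $i>d$ we have $\cha_i(\xi)=0$ because
$\CH^i(X_1)=0$. By Proposition~\ref{prop.lift}, $\xi$ lifts to an element
$\hat\xi\in(\varprojlim_nK_0(X_n))\otimes\Q$. This proves (ii).
\end{proof}

\end{document}
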